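# Sharp Retrieval Boundaries of Hopfield and Correlated Attractors in an Associative Memory Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Griniasty–Tsodyks–Amit network, in which consecutive patterns are coupled with strength $a$, under asynchronous dynamics. In finite loading we construct attractors of every range, containing the Hopfield attractor and the classical correlated attractor, and find their exact stability intervals. In extensive loading we prove that they coexist and are retrieved for exponentially long times. As $a\to1/2$, we determine the sharp retrieval boundary of each attractor in load, temperature and initial overlap. For example, with a finite sequence, the zero-temperature capacity of the Hopfield attractor is asymptotic to $(1-2a)^2/\{2\ln(1/(1-2a))\}$. When all patterns belong to the sequence, the factor 2 becomes 3. No replica or closure assumption is used.

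## 1. Introduction

Miyashita found that the order in which a monkey learns unrelated pictures is reflected in the correlations between the sustained cortical activities that they evoke [1]. Griniasty, Tsodyks and Amit explained this with a Hopfield network in which each pattern is coupled to its two neighbours in the sequence with strength $a$ [2]. For $1/2<a<1$, a stored pattern evokes a correlated attractor with overlaps
$$2^{-7}(\dots,0,1,3,13,51,77,51,13,3,1,0,\dots).$$
Cugliandolo studied this attractor analytically [3]. Cugliandolo and Tsodyks treated extensive loading by the replica method [4], and Fukai et al. reported the coexistence of correlated and uncorrelated attractors [5].

The closest work is that of Uezu, Hirano and Okada [6]. For a sequence of 13 patterns, they found that correlated attractors also exist for $a<1/2$, where they coexist with Hopfield attractors. They observed a critical initial overlap $m_0^c$, below which the Hopfield attractor is not retrieved. In extensive loading they used replica-symmetric equations and the dynamical replica theory [7], which assumes equipartitioning in subshells. They located the boundaries numerically at selected parameter values.

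Later studies added dilution [8], inhibitory learning [9] and longer Hebbian windows [10], using mean-field calculations and simulations. Other kinds of pattern correlation have recently been treated by generating functionals [11] and random duality [12]. For the ordinary Hopfield model there are rigorous results on energy barriers and error correction [13,14] and on mixed states [15]. We know of no proof of coexistence, and no formula for $m_0^c$, for the present model in extensive loading.

In this paper we obtain both. We construct attractors $f^k$ of range $k=0,1,2,\dots$, where $f^0$ is the Hopfield attractor and $f^4$ is the vector above. We prove that they survive extensive loading. Our main result, Theorem 3, is that near $a=1/2$ and at low noise the critical initial overlap for $f^k$ is
$$m_0^c\simeq\frac{\Gamma}{(1-2a)\sigma_k}.$$
Here $\sigma_k$ is an explicit rational number and $\Gamma$ is an explicit function of load and temperature. The formula is proved from both sides for the microscopic dynamics.

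The model is defined in §2. Finite loading is treated in §3 and extensive loading in §4. We summarize and discuss the results in §5.

## 2. Model

There are $N$ neurons $s_i=\pm1$ and $p$ patterns, whose components $\xi_i^\mu=\pm1$ are independent and unbiased. We write $\xi_i=(\xi_i^\mu)_\mu$. An odd number $c=2n+1\ge3$ of the patterns form a cyclic sequence, labelled $\mu=-n,\dots,n$.

Let $A$ be the $p\times p$ matrix with unit diagonal, with entry $a\in[0,1]$ between neighbours in the sequence, and with all other entries zero. The synaptic weights are $J_{ij}=\xi_i\cdot A\xi_j/N$ for $i\ne j$, and $J_{ii}=0$. In terms of the overlap vector $m=N^{-1}\sum_i\xi_is_i$, the local field is
$$h_i=\xi_i\cdot Am-d_is_i,\qquad d_i=\xi_i\cdot A\xi_i/N .$$
Up to a constant, the Hamiltonian is $H=-\frac N2\langle m,m\rangle$, where $\langle u,v\rangle=u\cdot Av$.

Each neuron is updated at the times of its own Poisson clock of rate one. It then takes the value $\pm1$ with probability $\{1\pm\tanh(h_i/T)\}/2$. At $T=0$ it takes the sign of $h_i$, with ties decided by a fair coin.

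We let $N\to\infty$ with $p/N\to\alpha$ and $c/N\to\alpha'$. The model of [6] has $c$ fixed, and that of [4] has $c=p$. Put
$$\delta=1-2a,\qquad \alpha_*=\lim N^{-1}\operatorname{tr}A^2=\alpha+2a^2\alpha' .$$
We denote by $[\,\cdot\,]_\zeta$ the average over a uniform sign vector $\zeta=(\zeta^\mu)$.

## 3. Finite Loading Case

### 3.1 Theory

For fixed $p$, the overlaps obey $dm/dt=-m+[\zeta\tanh(\zeta\cdot Am/T)]_\zeta$ [6]. Let $\varphi(\zeta)=\pm1$ be a state with overlap $f=[\zeta\varphi]_\zeta$. Its *margin* at $\zeta$ is
$$\gamma(\zeta)=\varphi(\zeta)\,\zeta\cdot Af .$$
We call the state *stable* if all its margins are positive. At $T=0$ the evolution near a stable state is $dm/dt=f-m$.

Let $K(\zeta)$ be the largest $j\le n$ such that $\zeta^\mu=(-1)^\mu\zeta^0$ for all $|\mu|\le j$. For $0\le k\le n$, define
$$\varphi_k(\zeta)=(-1)^{\min(K,k)}\zeta^0,\qquad f^k=[\zeta\varphi_k]_\zeta .$$
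The difference $\varphi_j-\varphi_{j-1}$ equals $2(-1)^j\zeta^0$ on the event $K\ge j$, which has probability $4^{-j}$, and vanishes elsewhere. Summing over $j$ gives
$$f^k_\mu=\tfrac85\,4^{-|\mu|}\{1-(-\tfrac14)^{k+1-|\mu|}\}\quad(1\le|\mu|\le k),\qquad f_0^k=1-f^k_1, \tag{1}$$
and all other components vanish. The same sum gives
$$\sigma_k\equiv(-1)^k\sum_\mu(-1)^\mu f^k_\mu=\frac{(20k+26)4^{-k}-(-1)^k}{25}\neq0 . \tag{2}$$

**Theorem 1.**

1. For $k<n$, $f^k$ is stable if and only if $0<\delta\sigma_k<4^{1-k}(1+a)$.
2. For $k<n$, the margin equals $\delta\sigma_k$ whenever $K>k$. At $a=1/2$ it is positive whenever $K\le k$.
3. The state $f^n$ is stable in an open interval around $a=1/2$.

*Proof.* Let $k<n$, $f=f^k$ and $w=Af$. The vector $w$ is symmetric, nonnegative and supported on $|\mu|\le k+1$. By (1), $f_\mu+f_{\mu+1}=2\cdot4^{-\mu}$ for $1\le\mu\le k$. Hence $f_\mu\ge3f_{\mu+1}$ for $\mu\ge1$, and $w_\mu\ge3w_{\mu+1}$ for $\mu\ge2$.

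If $K>k$, then $(A\zeta)_\mu=\delta\zeta^\mu$ on the support of $f$, so $\gamma=\delta\sigma_k$.

If $K=j\le k$, the margin is smallest when exactly one of the sites $\pm(j+1)$ breaks the alternation and all farther sites oppose $\varphi_k$. Comparing with the alternating configuration, this smallest value is
$$\gamma_j=(-1)^{k-j}\delta\sigma_k+2w_{j+1}-4(w_{j+2}+w_{j+4}+\cdots).$$
There are four cases.

- For $j=k$, $\gamma_k=\delta\sigma_k+2af_k$.
- For $j=0<k$,
$$\gamma_0=w_0-2\sum_{\mu\ge2}w_\mu=\tfrac12-\tfrac16(1+2a)(1-4^{1-k})>0 .$$
- For $j=k-1\ge1$, we have $f_k=2\cdot4^{-k}$ and $f_{k-1}=6\cdot4^{-k}$. These give $\gamma_{k-1}=4^{1-k}(1+a)-\delta\sigma_k$.
- For $1\le j\le k-2$, the decay of $w$ gives $\gamma_j\ge(-1)^{k-j}\delta\sigma_k+w_{j+1}/2$. If $k-j$ is odd, then $w_{j+1}/2\ge\frac32w_{k-1}\ge4^{-k}(9+27a)>4^{1-k}(1+a)$.

For $k\le1$ the upper inequality in part 1 holds automatically. Parts 1 and 2 follow.

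For $k=n$, extend $\zeta$ by $\zeta^{\pm(n+1)}=\zeta^{\mp n}$. The margin is then that of $\varphi_n$ in a longer sequence, at a configuration with $K\le n$. It is positive at $a=1/2$ by part 2, and nearby by continuity. ∎

### 3.2 Results

The first members are listed below, for $c\ge2k+3$.

| $k$ | $(f_0,f_{\pm1},f_{\pm2},\dots)$ | $\sigma_k$ | stable for |
|---|---|---|---|
| 0 | $(1)$ | $1$ | $0\le a<1/2$ |
| 1 | $(1,1)/2$ | $1/2$ | $0\le a<1/2$ |
| 2 | $(5,3,1)/8$ | $1/8$ | $0\le a<1/2$ |
| 3 | $(19,13,3,1)/32$ | $3/32$ | $1/8<a<1/2$ |
| 4 | $(77,51,13,3,1)/128$ | $-3/128$ | $1/2<a\le1$ |
| 5 | $(307,205,51,13,3,1)/512$ | $23/512$ | $7/16<a<1/2$ |
| 6 | $(1229,819,205,51,13,3,1)/2048$ | $-79/2048$ | $1/2<a<27/52$ |

The Hopfield attractor $f^0$, the three-pattern mixed state $f^1$ and the attractor $f^4$ are known. The first few vectors also arise when the zero-temperature equations are iterated from a stored pattern, as in [2,3].

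Theorem 1 shows that the family does not stop at $k=4$. Since $|\sigma_k|\to1/25$, the largest stable range in a long sequence is $\log_4(1/|\delta|)+O(1)$. The overlaps converge to $(\frac35,\frac25,\frac1{10},\frac1{40},\dots)$ as $k\to\infty$.

## 4. Extensive Loading Case

### 4.1 Theory

We measure the noise by $\nu=\max(T,\sqrt{\alpha_*})>0$. Put $L=\ln(1/\nu)$ and
$$\Gamma=\begin{cases}\sqrt{2\alpha_*L}, & T^2L\le2\alpha_*,\\[2pt] \tfrac12TL+\alpha_*/T, & T^2L>2\alpha_*.\end{cases} \tag{3}$$
Elementary optimization gives two other expressions,
$$\Gamma=\min_{0<\lambda\le2/T}\Big(\frac L\lambda+\frac{\alpha_*\lambda}2\Big)=\max_{\substack{L_1+L_2=L\\ L_1,L_2\ge0}}\Big(\sqrt{2\alpha_*L_1}+\frac{TL_2}2\Big). \tag{4}$$
For small $\nu$ we have $\nu\sqrt L\le\Gamma\le2\nu L$. Roughly, a neuron with margin $\Gamma$ is updated wrongly with probability $\nu$.

All statements below hold with probability tending to one as $N\to\infty$, with the other parameters fixed. The probability is over patterns, initial state and dynamics, and $o(1)$ refers to the same limit.

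The letter $C$ denotes constants that may change from line to line. They do not depend on $N,c,\nu$ or $\delta$. In the proof of Theorem 3 they may depend on $k,m_0$ and $\varepsilon$. For large $N$ we have $p\le2\nu^2N$ and $|d_i|\le6\nu^2$.

**Estimates on the patterns**

We use one external result [16, Theorem 4.6.1]. If $X$ is an $r\times p$ matrix of independent unbiased signs, then with probability at least $1-2e^{-t^2}$,
$$\big|\,|Xv|-\sqrt r\,\big|\le C(\sqrt p+t)\quad\text{for all unit vectors }v. \tag{5}$$

Let $\omega(y)=y\sqrt{\ln(e/y)}$, which is increasing and concave on $[0,1]$. For given $k<n$, call $\{|\mu|\le k+1\}$ the *core*. Call $\mathcal W=\{i:K(\xi_i)>k\}$ the set of *weak* neurons, and put $z_i=\varphi_k(\xi_i)\xi_i$.

**Lemma 1.** The following bounds hold uniformly over the weights and vectors involved.

(a) If $|q_i|\le1$ and $N^{-1}\sum|q_i|\le y\le1$, then $|N^{-1}\sum q_i\xi_i|\le C(\omega(y)+\nu^2)$.

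(b) If $|v|\le1$ and $r\ge1$, the fraction of neurons with $|\xi_i\cdot v|>r$ is at most $C(\nu^2+e^{-r^2/C})$.

(c) If $\nu$ is small depending on $k$, $b\ge0$, and $w$ vanishes on the core, then $N^{-1}\sum_{\mathcal W}(b+z_i\cdot w)_+\ge(b+|w|)/C$.

*Proof.* Apply (5) to every set $S$ of neurons, with $t^2=|S|\ln(eN/|S|)+\nu^2N$, and take a union bound. This gives
$$N^{-1}\sum_{i\in S}(\xi_i\cdot v)^2\le C\{y\ln(e/y)+\nu^2\}|v|^2\qquad(|S|\le yN). \tag{6}$$
The weights in (a) are convex combinations of signed indicators of at most $\lceil yN\rceil$ neurons. So (a) follows from (6) and the Cauchy–Schwarz inequality. For (b), apply (6) to the set in question.

For (c), note that $|\mathcal W|/N\to4^{-k-1}$. For $i\in\mathcal W$, the variable $\varphi_k(\xi_i)=(-1)^k\xi_i^0$ and the components outside the core are independent signs. By (5),
$$N^{-1}\sum_{\mathcal W}(b+z_i\cdot w)^2\ge(b^2+|w|^2)/C .$$
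By (6), for a small fixed $y$ the $yN$ largest terms contribute at most half of this lower bound. Each remaining term is at most $C(b^2+|w|^2)$. Hence $N^{-1}\sum_{\mathcal W}|b+z_i\cdot w|\ge(b+|w|)/C$.

Finally, use $t_+=(|t|+t)/2$ and $|N^{-1}\sum_{\mathcal W}z_i\cdot w|\le2\nu|w|$. The last bound is the law of large numbers for the squared norm of the part of $N^{-1}\sum_{\mathcal W}z_i$ outside the core. ∎

**Lemma 2.** Let the variables $\bar s_i=\pm1$ be generated independently, by the same rule, from a fixed finite set of components of $\xi_i$ and independent randomness. Let $\bar m=\mathbb E\,\xi_i\bar s_i$. Consider the neurons with prescribed values of finitely many components. Over these neurons, the empirical distribution of $h_i(\bar s)-\xi_i\cdot A\bar m$ converges to $\mathcal N(0,\alpha_*)$.

*Proof.* Fix $i\ne j$, and let $m'$ be the overlap with these two neurons omitted. Then $h_i=\xi_i\cdot Am'+o(1)$ in probability, and likewise for $j$.

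Apart from finitely many components of size $o(1)$, the components of $m'-\bar m$ are independent normalized sums of signs. Thus $v=A(m'-\bar m)$ satisfies $|v|^2\to\alpha_*$ and $\max_\mu|v_\mu|\to0$. The vector $v$ is independent of $\xi_i$ and $\xi_j$.

By the central limit theorem, the two noises are asymptotically independent Gaussians, independent also of the prescribed components. Empirical averages of bounded continuous functions therefore have the stated mean and vanishing variance. ∎

**Retrieval**

Let $\varphi(\zeta)=\pm1$ and $g(\zeta)\in[-1,1]$ depend on a fixed finite set of components. We start from independent $s_i(0)$ with means $g(\xi_i)$. The *ideal process* $\bar s_i(t)$ equals $s_i(0)$ until neuron $i$ is first updated, and equals $\varphi(\xi_i)$ afterwards.

**Theorem 2.** For $0<\varepsilon\le1$ there is $\nu_0(\varepsilon)>0$ with the following property. Put $f=[\zeta\varphi]_\zeta$ and $m^0=[\zeta g]_\zeta$. Suppose that $\nu\le\nu_0$ and
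$$\varphi(\zeta)\,\zeta\cdot Av\ge(1+\varepsilon)\Gamma\qquad\text{for all }\zeta\text{ and for }v=m^0,f .$$
Then, for all $t\le e^{\nu^2N}$, the states $s(t)$ and $\bar s(t)$ differ at no more than $\nu^{1+\varepsilon/4}N$ neurons. In particular, for each fixed $\mu$,
$$m_\mu(t)=e^{-t}m_\mu^0+(1-e^{-t})f_\mu+O(\nu^{1+\varepsilon/4}).$$

*Proof.* Put $y=\nu^{1+\varepsilon/4}$, and let $D(t)$ count the disagreements. Consider the finitely many configurations $\bar s(j\nu^2)$, $0\le j\le\lceil2L/\nu^2\rceil$. At every time, $\bar s(t)$ differs from one of them, say $\bar s$, at no more than $2\nu^2N$ neurons.

Suppose that $D\le yN$. Lemma 1(a) gives $|m(s)-m(\bar s)|\le\nu^{1+\varepsilon/8}$. By Lemma 1(b), $|h_i(s)-h_i(\bar s)|\le2\nu$ for all but $C\nu^2N$ neurons.

Let $q_i$ be the probability that an update gives $-\varphi(\xi_i)$. With the minimizing $\lambda$ in (4), we have $q_i\le\min\{1,e^{-\lambda\varphi(\xi_i)h_i}\}$. The mean overlap of $\bar s$ is a convex combination of $m^0$ and $f$. Lemma 2 therefore gives
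$$\frac1N\sum_iq_i\le C\nu^2+\exp\Big\{-\lambda\big((1+\varepsilon)\Gamma-2\nu\big)+\frac{\alpha_*\lambda^2}{2}\Big\}+o(1).$$
We have $2\nu\le\varepsilon\Gamma/2$ and $\lambda\Gamma=L+\alpha_*\lambda^2/2$. The exponential is thus at most $\nu^{1+\varepsilon/2}$, and $\sum_iq_i\le yN/8$.

Consequently $D$ increases at rate at most $yN/8$ and decreases at rate at least $D-yN/8$. We stop the process if these rate bounds fail; on the event just described, they cannot fail before $D$ exceeds $yN$.

In the range $yN/2\le D\le yN$, the process $3^D$ is a supermartingale. Each excursion into this range therefore passes $yN$ with probability at most $3^{2-yN/2}$. There are at most $2Ne^{\nu^2N}$ updates before time $e^{\nu^2N}$. Since $y\gg\nu^2$, a union bound completes the proof. ∎

**The retrieval boundary**

We now take $g=m_0\varphi_k$. For $k=0$ this is a noisy copy of one pattern, the initial condition used in [6].

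**Theorem 3.** Fix $k\ge0$, $0<m_0\le1$ and $0<\varepsilon<1$. There are $\nu_0,\rho,t_0,t_1>0$ such that the following holds whenever $c\ge2k+3$, $\nu\le\nu_0$, $|\delta|\le\nu_0$ and $\delta\sigma_k\ge0$.

1. If $m_0\delta\sigma_k\ge(1+\varepsilon)\Gamma$, then $f^k$ is retrieved in the sense of Theorem 2.
2. If $m_0\delta\sigma_k\le(1-\varepsilon)\Gamma$, the state spreads to the next patterns: $m_{\pm(k+1)}(t_0)\ge\rho$. Moreover, throughout $t_1\le t\le e^N$, we have $\langle m,m\rangle\ge\langle f^k,f^k\rangle+\rho$, and $s_i(t)\ne\varphi_k(\xi_i)$ for at least $\rho N$ neurons.

*Proof.* Write $f=f^k$. By Theorem 1, the weak neurons have margin $\delta\sigma_k$, and all others have margin at least $1/C$. Part 1 follows from Theorem 2.

In part 2 we have $|\delta|\le C\nu L$. The difficulty is that, once the weak neurons start to flip, their fields depend on the patterns in a complicated way. We avoid computing these fields by using an almost monotone quantity. The underlying device, comparing the present best response with the past ones, is familiar from fictitious play [17].

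*Step 1: the evolution equation.* Put $\tau=e^t-1$ and $Y=(1+\tau)m$. Primes denote derivatives in $\tau$. Let $q_i(\tau)$ be the probability that an update gives $-\varphi_k(\xi_i)$, and define
$$W[q]=\frac2N\sum_{\mathcal W}q_iz_i,\qquad U(\tau)=\int_0^\tau W[q(u)]\,du,\qquad x(\tau)=\int_0^\tau\frac1N\sum_{\mathcal W}q_i(u)\,du .$$
Let $V$ be defined like $U$, with the sum taken over $i\notin\mathcal W$. Put $\hat f=N^{-1}\sum_iz_i$. The transition rates give
$$Y=m(0)+\tau\hat f-U-V+M, \tag{7}$$
where $M$ is a martingale.

On a bounded time interval, the jumps of $M$ are bounded multiples of $\xi_i/N$. For a bounded predictable vector $v$, the variance of $\int v\cdot dM$ is $O(1/N)$ by (6). Such integrals are therefore uniformly $o(1)$. Expanding $|M|^2$ into its quadratic variation and such an integral gives $|M|\le C\nu$. The law of large numbers gives $|\hat f-f|\le2\nu$ and $|m(0)-m_0f|\le2\nu$.

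For $\tau\le1$, Lemma 1(a) gives $|U|+|V|\le C\tau$. Hence $|Y-(m_0+\tau)f|\le C(\tau+\nu)$.

By Lemma 1(b), all but a fraction $C(\nu^2+e^{-1/(C\tau^2)})$ of the neurons outside $\mathcal W$ retain a signed field of at least $1/C$. These have $q_i\le e^{-1/(C\nu)}$. Lemma 1(a) then gives $|V'|\le C\kappa$, where
$$\kappa(\tau)=\nu+e^{-1/(C\tau^2)} .$$
Note that $\kappa\le2\nu$ for $\tau\le1/L$. We have obtained
$$Y=(m_0+\tau)f-U+R,\qquad|R|\le C\kappa, \tag{8}$$
where $dR$ is $dM$ plus a drift of norm at most $C\kappa$.

*Step 2: the geometry of $U$.* Let $B$ be the matrix $A$ at $a=1/2$, and put $\|u\|^2=u\cdot Bu$. The sequence contributes $\frac12\sum_\mu(u_\mu+u_{\mu+1})^2$ to this form, so $B\ge0$. Also $\|A-B\|_{\rm op}\le|\delta|$.

On the core, every weak $z_i$ equals the vector $v$ with $v_\mu=(-1)^{k+\mu}$. We extend $v$ by zero outside the core. Thus $U=2xv$ on the core, and
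$$\langle U,f\rangle=2x\delta\sigma_k,\qquad U\cdot Bf=0,\qquad v\cdot BU=-\tfrac12\sum_\pm\big(U_{\pm(k+1)}+U_{\pm(k+2)}\big)\ge0 . \tag{9}$$
The last inequality holds because $U_{\pm(k+1)}=-2x$ and $|U_\mu|\le2x$ for all $\mu$.

Lemma 1(a) and concavity give
$$\int_0^\tau|W|\,du\le C\tau\{\omega(x/\tau)+\nu^2\}. \tag{10}$$

Since $c$ is odd, $(-1)^\mu U_\mu|U_\mu|$ changes sign after one turn around the sequence. Summing its increments, as in the proof of Agmon's inequality, gives
$$2U_0^2\le\sum_\mu|U_\mu+U_{\mu+1}|\,(|U_\mu|+|U_{\mu+1}|)\le2\sqrt2\,\|U\|\,|U| .$$
Here $|U_0|=2x$. Put $E=\langle U,U\rangle$ and $\ell=\ln(e\tau/x)$. If $x\ge\nu^2\tau$, then $\ell\le3L$, and the last two displays give
$$|U|\le Cx\sqrt\ell,\qquad E\ge\frac{x^2}{C\ell}\ge\frac{|U|^2}{C\ell^2}. \tag{11}$$
In passing from $\|U\|^2$ to $E$ we used $|\delta|\ll L^{-2}$.

*Step 3: an almost monotone quantity.* Let $\mathcal S$ be the binary entropy, and define
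$$F_\tau(q)=-\langle W[q],Y(\tau)\rangle+\frac{(1+\tau)T}{N}\sum_{\mathcal W}\mathcal S(q_i),\qquad\Lambda(\tau)=\max_{q\in[0,1]^{\mathcal W}}F_\tau(q).$$
Put $P(\tau)=\int_0^\tau\Lambda$. The actual probabilities maximize $F_\tau$ once the self-terms $d_i$ are included. Hence
$$F_\tau(q(\tau))\ge\Lambda(\tau)-C\nu^2 . \tag{12}$$

Test the maximum at time $\tau$ with each earlier $q(u)$, and integrate over $u$. The entropy coefficient increases with time, so integration by parts gives
$$\tau\Lambda-P\ge\int_0^\tau\langle W(u),Y(u)-Y(\tau)\rangle\,du-C\nu^2\tau=\frac E2-\int_0^\tau\langle U,f\,du+dR\rangle-C\nu^2\tau .$$

Let $\tau\le L^{-4}$. If $x\ge\nu^2\tau$, then (9)–(11) bound the first two terms on the right from below by
$$\frac{x^2}{CL}-C\nu L^{3/2}\tau x-o(1)\ge-C\nu^2L^4\tau^2-o(1).$$
If $x<\nu^2\tau$, then (10) bounds them from below by $-C\nu^2\tau-o(1)$. In both cases $(P/\tau)'\ge-C\nu^2/\tau$ on $[\nu^4,L^{-4}]$.

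Before $\tau=\nu^4$, at most $2\nu^4N$ neurons are updated. By Lemma 1(a), $\Lambda\ge\Lambda(0)-C\nu^2$ during that time. Integrating, we obtain
$$P(\tau)/\tau\ge\Lambda(0)-C\nu^2L\qquad(\nu^4\le\tau\le L^{-4}). \tag{13}$$

*Step 4: the onset of the instability.* We have $\Lambda(0)=N^{-1}\sum_{\mathcal W}\psi(z_i\cdot Am(0))$, where $\psi(h)=T\ln(1+e^{-2h/T})$. At $T=0$ this means $\psi(h)=2(-h)_+$. By Lemma 2, the arguments are distributed as $m_0\delta\sigma_k+\sqrt{\alpha_*}Z+O(\nu^2)$, with $Z$ standard normal.

Take the maximizing $L_1,L_2$ in (4). The event $Z\le-(1-\varepsilon/2)\sqrt{2L_1}$ has probability at least $e^{-(1-\varepsilon/2)L_1}/(C\sqrt L)$. On this event the argument is less than $h_*-2\nu$, where $h_*=(1-\varepsilon/2)TL_2/2$.

Below $h_*$, the slope of $\psi$ is at most $-e^{-(1-\varepsilon/2)L_2}$. Therefore
$$\Lambda(0)\ge\frac{\nu\,e^{-(1-\varepsilon/2)L}}{C\sqrt L}\ge\nu^{2-\varepsilon/3}.$$
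Put $\tau_*=\nu^{\varepsilon/6}$. By (13), $P(\tau_*)\ge\frac12\nu^{2-\varepsilon/6}$.

Suppose that $x(\tau_*)\le x_*\equiv\nu^{1-\varepsilon/20}$. Insert (8) into (12) and use $\langle W,f\rangle\ge0$. By (10), and by $\mathcal S(y)\le y\ln(e/y)$, we get
$$P(\tau_*)\le Cx_*^2L+C\nu x_*L+C\nu^2\le CL\,\nu^{2-\varepsilon/10}.$$
This is a contradiction for small $\nu$. Hence $x(\tau_*)>x_*$.

*Step 5: growth to a macroscopic size.* Equations (8) and (12) give $E'/2=\langle W,U\rangle\ge\Lambda-C\kappa$. Dropping the entropy in $F_\tau$ gives
$$\Lambda\ge\frac2N\sum_{\mathcal W}(z_i\cdot AU)_+-C(\nu L+\kappa).$$

For weak $i$, write $z_i\cdot AU=b+z_i\cdot w$. Here $b=v\cdot AU$, and $w$ is the part of $AU$ outside the core. By (9), $b\ge-C|\delta|$. Also $E=2xb+U\cdot w\le|U|(|b|+|w|)$. Lemma 1(c) now yields
$$E'\ge\frac{E}{C|U|}-C(\nu L+\kappa). \tag{14}$$

For $\tau_*\le\tau\le1$, (11) gives
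$$\frac{E}{|U|}\ge\frac{\sqrt E}{C\ell}\ge\frac{x_*}{CL^{3/2}}\gg\nu L .$$
Also $E\le C\tau x$, which implies $\ell\le C(\tau/\sqrt E)^{1/2}$. As long as the exponential part of $\kappa$ is negligible in (14), we therefore have
$$(\sqrt E)'\ge C^{-1}(\sqrt E/\tau)^{1/2}.$$
Integrating from $\tau_*$ gives $\sqrt E\ge\theta\tau$ for $\tau\ge4\tau_*$, with a constant $\theta>0$.

The proviso holds for $\tau\le1/L$. Beyond that time, $\sqrt E\ge\theta\tau/2$ implies $E/|U|\ge\tau/C$. This dominates the exponential up to any sufficiently small constant time $\tau_0$. By continuity,
$$\sqrt{E(\tau_0)}\ge\theta\tau_0,\qquad x(\tau_0)\ge\tau_0/C, \tag{15}$$
with constants independent of $\tau_0$.

By (8), $Y_{\pm(k+1)}\ge2x-C\kappa$. This proves the first assertion of part 2, with $t_0=\ln(1+\tau_0)$.

*Step 6: the state does not return.* Fix a large $\tau_1$, and let $C_1$ denote constants that may depend on $\tau_0$ and $\tau_1$. The vector $G=\hat f-U'-V'$ belongs to the convex set
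$$\mathcal Z=\Big\{N^{-1}\sum_ig_i\xi_i:\ |g_i|\le1\Big\}.$$
Put $\tilde Y=m_0f+\int_0^\tau G$. By (7), $|\tilde Y-Y|\le C_1\nu$ on $[0,\tau_1]$.

Since $h\tanh(h/T)\ge|h|-T$, the vector $G$ maximizes $u\cdot B\tilde Y$ over $u\in\mathcal Z$, up to an error $C_1\nu L$. Compare it with $u=(\tilde Y-m_0f)/\tau\in\mathcal Z$. Writing $r=\|\tilde Y\|$ and $r_0=m_0\|f\|$, we find
$$rr'\ge\frac{r(r-r_0)}{\tau}-C_1\nu L .$$
Thus $I=(r-r_0)/\tau$ satisfies $I'\ge-C_1\nu L$ on $[\tau_0,\tau_1]$, as long as $I\ge0$.

At $\tau_0$ we have $\tilde Y=(m_0+\tau_0)f-U+O(\kappa)$, and $U\cdot Bf=0$. By (15),
$$r\ge(m_0+\tau_0)\|f\|+\tau_0^2/C-C\kappa(\tau_0).$$
Choose first $\tau_0$ small, then $\tau_1$ large, and finally $\nu_0$ small. Then $I(\tau_1)\ge\|f\|+\tau_0/C$. At $t_1=\ln(1+\tau_1)$, this gives $\langle m,m\rangle\ge\langle f,f\rangle+2\rho$ for some $\rho>0$.

At $T=0$, the quantity $\langle m,m\rangle$ never decreases. For $T>0$, reversibility bounds the probability of moving from $s$ to $\tilde s$ in any given number of updates by $e^{-\{H(\tilde s)-H(s)\}/T}$. The probability that $\langle m,m\rangle$ loses $\rho$ before time $e^N$ is therefore at most
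$$2Ne^N\,2^N\,e^{-\rho N/(2T)}+o(1),$$
which tends to zero for small $T$.

Finally, a state that differs from $\varphi_k(\xi_i)$ at $yN$ neurons has $\langle m,m\rangle\le\langle f,f\rangle+C(\sqrt y+\nu)$, by Lemma 1(a). Decreasing $\rho$ completes the proof. ∎

### 4.2 Results

**Coexistence**

Theorem 2 applies to every stable state of Theorem 1, for any initial overlap $m_0>0$, once the load and temperature are small enough. For $1/8<a<1/2$ and $c\ge9$, the Hopfield attractor and the correlated attractor $f^3$ thus coexist at positive load. This interval contains the values $a=0.35$ and $a=0.4$ studied in [6].

Now fix $c$. Near $a=1/2$, the margins of $f^n$ are at least some $\bar\gamma>0$. This correlated attractor therefore survives up to a noise level independent of $\delta$, while the Hopfield attractor is lost at a noise level tending to zero with $\delta$.

The basin of $f^n$ comes very close to the single-pattern cues. Take $g=(1-\vartheta)m_0\zeta^0+\vartheta\varphi_n$. Its signed fields are at least $\vartheta\bar\gamma-|\delta|$. By Theorem 2, an admixture $\vartheta=(2\Gamma+|\delta|)/\bar\gamma$ is enough to send the network to $f^n$.

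**Capacity and critical overlap**

Let $\delta\to0$ with $\delta\sigma_k>0$. On the retrieval boundary, $L\simeq\ln(1/|\delta|)$. Setting $m_0=1$ in Theorem 3 gives the capacity at $T=0$ and the critical temperature at $\alpha=0$:
$$\alpha_*^c\simeq\frac{\sigma_k^2\delta^2}{2\ln(1/|\delta|)},\qquad T_c\simeq\frac{2\sigma_k\delta}{\ln(1/|\delta|)} . \tag{16}$$
Here $\simeq$ means that the ratio tends to one.

For a finite sequence, $\alpha_*=\alpha$. When all patterns belong to the sequence, $\alpha_*\simeq\frac32\alpha$, so the capacity is smaller by the factor $2/3$. The case $k=4$ gives the capacity of the classical correlated attractor as $a$ decreases to $1/2$.

With $X=\alpha_*/\alpha_*^c$ and $\Theta=T/T_c$ held fixed, the critical initial overlap tends to
$$m_0^c=\begin{cases}\sqrt X, & X\ge4\Theta^2,\\[2pt] \Theta+\dfrac{X}{4\Theta}, & X<4\Theta^2.\end{cases} \tag{17}$$
If this value exceeds one, the network leaves even when started exactly in the state $\varphi_k$.

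The phase boundary is therefore $X=1$ for $\Theta\le1/2$, and $X=4\Theta(1-\Theta)$ for $1/2\le\Theta\le1$. It is the same for every $k$. To leading order, temperature does not reduce the capacity below $T_c/2$. The crossover has the same mathematical origin as freezing in the random energy model [18].

## 5. Summary and Discussion

For finite loading, we found the exact stability intervals of a family of attractors whose range diverges logarithmically at $a=1/2$. For extensive loading, we proved that these attractors coexist and have exponentially long lifetimes. We also determined their capacities, critical temperatures and critical initial overlaps near $a=1/2$. The results cover both a finite sequence with Hebbian cross-talk and a sequence containing all the patterns.

The two loading cases, which were compared qualitatively in [6], are governed by one quantity. Temperature and cross-talk enter the boundary only through $\Gamma$. Retrieval fails when the error probability of the weak neurons exceeds, on a logarithmic scale, their margin.

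Equation (16) also orders the attractors. The critical temperature of the three-pattern mixed state is asymptotically half that of the Hopfield attractor. The values reported in [6] at $a=0.4$, about $0.05$ and $0.1$, have this ratio. The absolute values in (16) and (17) should not be expected to be accurate so far from $a=1/2$, because the relevant large parameter is only $\ln(1/|\delta|)$.

Two questions remain open. First, Theorem 3 is sharp only in the limit $a\to1/2$; elsewhere, Theorem 2 gives a sufficient condition for retrieval. Second, below $m_0^c$ we proved that the state spreads to the neighbouring patterns, falls to a lower energy and does not return for an exponentially long time. We have not proved which attractor it finally reaches. The simulations in [6] indicate that it is a correlated attractor.
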